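\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Transmission problems without ellipticity bounds]{Derivative estimates for transmission problems without ellipticity bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study derivative estimates that do not depend on the material inside the inclusions, which may be arbitrarily anisotropic. For two strictly convex inclusions in any dimension, with conductivity matrices on opposite sides of the background one, all derivatives are bounded independently of the distance and of all eigenvalues. A single inclusion admits such estimates for all conductivity matrices if and only if it is strictly convex. In linear elasticity, a strictly convex inclusion admits them in the background for all elasticity tensors if and only if it is an ellipsoid. For some smooth strictly convex inclusions the stress itself is unbounded.
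\end{abstract}

\maketitle

\section{Introduction and main results}

Let $n\ge2$ and let $\cD_0\Subset\cD\subset\bR^n$ be bounded smooth domains. We first consider
\begin{equation}\label{main}
\dv(a(x)Du)=0\quad\text{in }\cD,\qquad a=A_1\chi_{\cB_1}+A_2\chi_{\cB_2}+I\chi_{\cB_0}.
\end{equation}
The inclusions $\cB_1,\cB_2\Subset\cD_0$ are at distance $\varepsilon>0$, the background is $\cB_0=\bR^n\setminus\overline{\cB_1\cup\cB_2}$, and $A_1,A_2$ are constant, symmetric, positive definite matrices. A bounded domain is called \emph{strictly convex} if it is convex and its boundary is $C^\infty$ with positive principal curvatures.

Following the computations of Babu\v{s}ka et al.\ \cite{BASL}, gradient bounds independent of $\varepsilon$ were proved by Bonnetier and Vogelius \cite{BV}, Li and Vogelius \cite{LV}, and Li and Nirenberg \cite{LN}. See \cite{DX} for higher derivatives. The constants in these results depend on the ellipticity of $a$, and Li and Vogelius asked how. For scalar conductivities $A_j=k_jI$, the gradient can blow up as $\varepsilon\to0$ if $k_1,k_2$ both tend to $\infty$ or both tend to $0$; see \cite{AKL,BLY,DLY}.

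The case $(k_1-1)(k_2-1)<0$ is different. For two disks, Ji and Kang \cite{JK} found that the gradient stays bounded. Dong and Yang \cite{DY}, using the Green function of \cite{DL}, bounded all derivatives. They also treated convex inclusions in $\bR^n$ in the limit $k_1=0$, $k_2=\infty$. Kang \cite{Kang} asked about general shapes and higher dimensions; see also \cite{DY2}. Gong and Li \cite{GL} recently settled the case of two balls in $\bR^3$.

In these works the material of an inclusion is described by one number. Fibrous and layered materials can conduct very well in some directions and insulate in others. Their limiting equations are not elliptic, and even for one inclusion the usual theory gives no uniform estimate. Our first result allows each eigenvalue to degenerate at its own rate.

\begin{theorem}\label{two}
Let $\cB_1,\cB_2$ be strictly convex. Suppose that for some $\Lambda\ge1$,
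\begin{equation}\label{sign}
A_1\le\Lambda I,\qquad\text{and}\qquad A_j\ge\Lambda^{-1}I\ \text{ for at least one }j\in\{1,2\}.
\end{equation}
Then for every $m$, any weak solution of \eqref{main} satisfies
\begin{equation}\label{est}
\sum_j\|u\|_{C^m(\cB_j\cap\cD_0)}\le C\|u\|_{L^2(\cD\setminus\cD_0)}.
\end{equation}
The constant depends only on $n,m,\Lambda,\cD_0,\cD$, and the shapes of the inclusions. It is independent of $\varepsilon$, $A_1$, and $A_2$.
\end{theorem}

The theorem applies whenever $A_1\le I\le A_2$. For $A_j=k_jI$ it answers Kang's question for strictly convex inclusions in every dimension, and \eqref{sign} excludes only the two blow-up regimes above. In that case the Neumann condition on $\partial\cB_j$ then gives the extra factor $(1+k_j)^{-1}$ of \cite{DY} for the derivatives in $\cB_j$.

For one inclusion no condition on the matrix is needed, and the admissible shapes can be determined exactly.

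\begin{theorem}\label{one}
Let $\cB\Subset\cD_0$ be a smooth domain with connected boundary, and let $a=A$ in $\cB$ and $a=I$ outside. The following are equivalent.
\begin{enumerate}
\item[(i)] $\cB$ is strictly convex.
\item[(ii)] For every $m$, \eqref{est} holds with one constant for all symmetric $A>0$.
\item[(iii)] The statement in \textup{(ii)} holds for $m=2$.
\end{enumerate}
\end{theorem}

In elasticity the answer is rigid. Consider
\begin{equation}\label{lame}
\dv\big((\bC^1\chi_{\cB}+\bC^0\chi_{\cD\setminus\cB})\,e(u)\big)=0\quad\text{in }\cD,
\end{equation}
where $e(u)$ is the symmetric gradient. The tensor $\bC^0$ is fixed and isotropic, with Lam\'e constants $\mu_0>0$, $n\lambda_0+2\mu_0>0$. The tensor $\bC^1$ is any constant positive definite elasticity tensor.

\begin{theorem}\label{elastic}
Let $\cB\Subset\cD_0$ be strictly convex. The estimates
$$
\|u\|_{C^m(\cD_0\setminus\overline\cB)}\le C_m\|u\|_{L^2(\cD\setminus\cD_0)},\qquad m=1,2,\ldots,
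$$
hold for all solutions of \eqref{lame}, with constants independent of $\bC^1$, if and only if $\cB$ is an ellipsoid.
\end{theorem}

For fixed boundary data, the energy bounds the traction on $\partial\cB$ in $H^{-1/2}$, uniformly in $\bC^1$. No better Sobolev bound holds for all strictly convex shapes.

\begin{theorem}\label{stress}
For every $s>-1/2$ there are a strictly convex $\cB\Subset\cD_0$, smooth Dirichlet data on $\partial\cD$, and a sequence of tensors $\bC^1$ for which the $H^s(\partial\cB)$ norm of the traction tends to infinity. In particular, one smooth strictly convex inclusion can produce unbounded stress.
\end{theorem}

We treat only equations without source terms. Theorem \ref{elastic} makes no assertion inside the inclusion, or about shapes that are not strictly convex.

The estimates use the Legendre operator of the ball, which preserves gradients and commutes with constant matrices. Colin de Verdi\`ere and Vidal \cite{CV} used this fact for rotating fluids in ellipsoids. The ``if'' part of Theorem \ref{elastic} is a quantitative form of Eshelby's polynomial property \cite{Esh}. To reach other convex bodies, we map them to the ball by a triangular change of variables adapted to the eigenvalues of $A$. Two inclusions are coupled by layer potentials, as in \cite{ABTV}. The singularities in elasticity sit at the vertices of an inscribed parallelogram. The circle map behind them appears in John's work on the wave equation \cite{John} and in the theory of internal wave attractors \cite{ML}.

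Section 2 collects the tools. Section 3 treats one inclusion, and Section 4 proves Theorem \ref{two}. Section 5 contains a lemma on parallelograms, which is used in Section 6 to prove Theorems \ref{elastic} and \ref{stress}.

\section{Preliminary}

Constants never depend on the materials of the inclusions, except through $\Lambda$, or on their positions in $\cD_0$. For fixed materials and $\varepsilon>0$, solutions are piecewise smooth, so only a priori bounds are needed. We write $\Sigma_j=\partial\cB_j$, $\nu_j$ for its outer normal, and $\|\cdot\|_s$ for the $H^s$ norm on an interface. An operator has \emph{order $r$} if it maps $H^{s+r}$ to $H^s$ for every real $s$, with bounds that are uniform in this sense.

\begin{lemma}\label{gain}
Let $T$ have order $r$. Suppose that $|\ip{Tf}{g}|\le C\sum_i\|f\|_{s_i}\|g\|_{s_i'}$, where the sum is finite and $s_i+s_i'\le r-1/3$. Then $T$ has order $r-1/6$.
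\end{lemma}

\begin{proof}
Let $T_{kj}$ be the block of $T$ from frequency $2^j$ to frequency $2^k$. Its $L^2$ norm is at most $C2^{j(r-1/3)+C|j-k|}$, and also at most $C_l2^{jr-l|j-k|}$ for every $l$. Take the geometric mean and sum.
\end{proof}

\subsection{Layer potentials}
Fix a ball $\cO\Supset\cD$, and let $\Gamma$ be its Dirichlet Green function for $-\Delta$. Put
$$
\cS_j\varphi=\int_{\Sigma_j}\Gamma(\cdot,y)\varphi(y)\,dS_y,\qquad S_{ij}\varphi=\cS_j\varphi|_{\Sigma_i}.
$$
Let $N_j^-$ and $N_j^+$ be the Dirichlet-to-Neumann maps of $\cB_j$ and $\cO\setminus\overline{\cB_j}$, with zero data on $\partial\cO$. Their signs are chosen so that their quadratic forms are the Dirichlet energies. They are classical pseudodifferential operators of order one with positive principal symbols, and $N_j:=N_j^++N_j^-=S_{jj}^{-1}$; see \cite{Tay}.

For $s>0$, $\cS_j$ maps $H^{s-1}(\Sigma_j)$ to $H^{s+1/2}(\cO\setminus\overline{\cB_j})$. Extending to $\bR^n$ and taking the trace, we see that $S_{ij}:H^{s-1}\to H^s$ is bounded independently of $\varepsilon$. Since $S_{12}^*=S_{21}$, these operators have order $-1$.

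\begin{lemma}\label{gap}
Let $X$ be a smooth vector field on $\bR^n$ tangent to $\Sigma_2$, and let $Y$ be its tangential part on $\Sigma_1$. Then $YS_{12}-S_{12}X$ and $XS_{21}-S_{21}Y$ have order $-1/6$.
\end{lemma}

\begin{proof}
Let $x\in\Sigma_1$, $y\in\Sigma_2$, and $r=|x-y|$. The interior tangent balls at $x$ and $y$ of a fixed radius $r_0$ are disjoint. Hence $|\nu_1(x)-\nu_2(y)|\ge2-r/r_0$, and so $|\nu_1(x)+\nu_2(y)|^2\le4r/r_0$. It follows that $|Y(x)-X(y)|\le Cr^{1/2}$.

Modulo order $-1$, the operator $YS_{12}-S_{12}X$ has the kernel $k=(Y_x+X_y)\Gamma$. Since $\Gamma$ is a function of $x-y$ plus a smooth function,
$$
|k|\le Cr^{3/2-n},\qquad |D_xk|\le Cr^{1/2-n}.
$$
By Schur's test, this kernel is bounded on $L^2$, and in local coordinates its difference with step $h$ in $x$ has norm at most $C|h|^{1/2}$. So it maps $L^2$ to $H^{1/3}$, and Lemma \ref{gain} applies with $r=0$. The second operator is the adjoint of the first, modulo order $-1$.
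\end{proof}

\subsection{The Legendre operator}
Let $B$ be the unit ball and $E=y\cdot D_y$. Define
$$
L=n-\Delta+E^2+nE,\qquad K=1-\Delta+E^2+(n-2)E,\qquad P=1-\Delta_{\partial B}.
$$
From $D_iE=(E+1)D_i$ and the polar form of $\Delta$ we obtain
\begin{equation}\label{intertwine}
D_iK=LD_i,\qquad (Kw)|_{\partial B}=P(w|_{\partial B}).
\end{equation}

Regard a function on $\overline B$ as a function of the first $n$ coordinates on $S^{n+1}\subset\bR^{n+2}$. Then $L$ becomes $n-\Delta_{S^{n+1}}$, and Lebesgue measure becomes a multiple of surface measure. Hence $L$ is symmetric on $C^\infty(\overline B)$, and
$$
\|F\|_{(k)}^2:=\int_BF\cdot L^kF
$$
defines a norm equivalent to that of $H^k(S^{n+1})$. Let $b$ be a smooth, symmetric, uniformly positive matrix function. G{\aa}rding's inequality on the sphere gives, for $k\ge1$,
\begin{equation}\label{garding}
\int_BbF\cdot L^kF\ge c\|F\|_{(k)}^2-C\|F\|_{(k-1)}^2,\qquad \|[b,L]F\|_{(0)}\le C\|F\|_{(1)}.
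\end{equation}

We will use Whitney's observation \cite{Whi} that a $C^{2m}$ function which is even in $t$ is a $C^m$ function of $t^2$ and the other variables, with a corresponding bound. Together with the Sobolev embedding on the sphere, it shows that for each $m$ there is $k$ with
\begin{equation}\label{embed}
\|F\|_{C^m(\overline B)}\le C\|F\|_{(k)}.
\end{equation}

\subsection{A triangular map}
A strictly convex $\cB$ can be written as $\{\rho<1\}$, where $\rho\in C^\infty(\bR^n)$, $D^2\rho\ge cI$, and $\min\rho=0$. The next statement is a form of the Morse lemma.

\begin{lemma}\label{triangle}
In any orthonormal coordinates there is a diffeomorphism $\Phi:\overline\cB\to\overline B$, $y=\Phi(x)$, such that $y_j$ depends only on $x_j,\ldots,x_n$. All derivatives of $\Phi$ and $\Phi^{-1}$ are bounded independently of the coordinates.
\end{lemma}

\begin{proof}
Set $\rho_0=\rho$ and $\rho_j(x_{j+1},\ldots,x_n)=\min_{x_j}\rho_{j-1}$. Inductively, each $\rho_j$ is smooth and uniformly convex, and the minimum is attained at a smooth function $m_j(x_{j+1},\ldots,x_n)$. By Taylor's formula, $\rho_{j-1}-\rho_j=(x_j-m_j)^2w_j$ with $w_j$ smooth and bounded below by a positive constant.

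Let $y_j=(x_j-m_j)\sqrt{w_j}$. Then $\partial y_j/\partial x_j>0$, and $y_j\to\pm\infty$ as $x_j\to\pm\infty$. So $\Phi$ is a diffeomorphism of $\bR^n$, and $|y|^2=\rho(x)$. It depends smoothly on the frame, and $O(n)$ is compact.
\end{proof}

\subsection{Cavity solutions}
Let $\cB\Subset\cD$ have smooth connected boundary $\Sigma$. A \emph{cavity solution} solves the Laplace equation, or the Lam\'e system, in $\cD\setminus\overline\cB$, with zero Neumann data or traction on $\Sigma$ and smooth Dirichlet data on $\partial\cD$.

\begin{lemma}\label{runge}
A distribution $\varphi$ on $\Sigma$ that annihilates the traces of all cavity solutions is zero.
\end{lemma}

\begin{proof}
Solve the equation in $\cD\setminus\overline\cB$ with Neumann data $\varphi$ on $\Sigma$ and zero Dirichlet data on $\partial\cD$. By Green's formula, the Neumann data on $\partial\cD$ vanish too. By unique continuation the solution is zero, and so is $\varphi$.
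\end{proof}

\section{One inclusion}

Let $\cB$ be strictly convex, and drop the index $j$. For $f$ on $\Sigma$, let $u_f$ solve $\dv(ADu_f)=0$ in $\cB$ with trace $f$. Put $N^Af=ADu_f\cdot\nu$ and
$$
G=(N^A+N^+)^{-1}.
$$

Choose coordinates in which $A=\operatorname{diag}(a_1,\ldots,a_n)$ with $a_1\ge\cdots\ge a_n$. Use $\Phi$ to identify functions on $\cB$ with functions on $B$, and to transfer $P$ to $\Sigma$. With $Z=A^{1/2}D_y$ we have
$$
A^{1/2}D_x=c(y)Z,\qquad c_{ij}=\sqrt{a_i/a_j}\;\partial y_j/\partial x_i .
$$
The entry $c_{ij}$ vanishes unless $i\ge j$, and then $a_i/a_j\le1$. Thus $c$ is triangular, all its derivatives are bounded, and its diagonal is bounded below, \emph{uniformly in $A$}. Consequently
\begin{equation}\label{form}
\ip{N^Af}{w|_\Sigma}=\int_BbZu_f\cdot Zw\qquad\text{for all smooth }w,
\end{equation}
where $b=c^Tc/|\det D\Phi|$ satisfies \eqref{garding} uniformly. Moreover $ZK=LZ$, by \eqref{intertwine}.

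\begin{proposition}\label{key}
The following hold uniformly in $A>0$.
\begin{enumerate}
\item[(a)] $G$ has order $-1$.
\item[(b)] $[P,G]$ has order $1-1/6$.
\item[(c)] If $A\le\Lambda I$ and $X$ is a smooth vector field on $\Sigma$, then $[X,G]$ has order $-1/6$.
\item[(d)] For each $m$ there is $s$ such that $\|u_f\|_{C^m(\cB)}\le C\|f\|_s$.
\end{enumerate}
\end{proposition}

\begin{proof}
For smooth $h,h'$ write $f=Gh$, $f'=Gh'$, $u=u_f$, and $u'=u_{f'}$.

(a) The function $K^ku$ has trace $P^kf$. Using it in \eqref{form} gives
$$
\int_BbZu\cdot L^kZu+\ip{N^+f}{P^kf}=\ip{h}{P^kf}.
$$
For $k=0$, the coercivity of $N^+$ gives the estimate below. For $k\ge1$, apply \eqref{garding} to the first term and G{\aa}rding's inequality on $\Sigma$ to the second. By induction,
\begin{equation}\label{energyk}
\|Zu\|_{(k)}+\|f\|_{k+1/2}\le C\|h\|_{k-1/2},\qquad k\ge0 .
\end{equation}
Since $G$ is symmetric, duality and interpolation give (a).

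(b) Use \eqref{form} for $f'$ with $w=Ku$, and for $f$ with $w=Ku'$. This gives
\begin{align*}
\ip{(PG-GP^*)h}{h'}&=\ip{Pf}{h'}-\ip{h}{Pf'}\\
&=\int_BZu'\cdot[b,L]Zu+\ip{(N^+P-P^*N^+)f}{f'}.
\end{align*}
The operators $P^*-P$ and $N^+P-P^*N^+$ have orders $1$ and $2$. By \eqref{garding} and \eqref{energyk}, $|\ip{[P,G]h}{h'}|\le C\|h\|_{1/2}\|h'\|_{-1/2}$. Now apply Lemma \ref{gain}.

(c) We work in the $x$ variables and first show that, for all $A$,
\begin{equation}\label{fullgrad}
\|Du\|_{L^2(\cB)}\le C\|f\|_1 .
\end{equation}
We may assume that $\operatorname{tr}A=1$ and $0\in\cB$. On $\Sigma$ write $Du=\xi+\phi\nu$ with $\xi\cdot x=0$. Then $|\xi|\le C|D_\Sigma f|$, and the Rellich identity reads
$$
\int_\Sigma(x\cdot\nu)\big(A\xi\cdot\xi-\phi^2A\nu\cdot\nu\big)=(n-2)\int_\cB ADu\cdot Du\ge0 .
$$
Hence $\int_\Sigma|Du|^2A\nu\cdot\nu\le C\|f\|_1^2$. Next, $\dv(AD|Du|^2)\ge0$ and $\dv(AD\rho)\ge c$. Green's formula for $|Du|^2$ and $1-\rho$ therefore gives
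$$
c\int_\cB|Du|^2\le\int_\Sigma|Du|^2|D\rho|\,A\nu\cdot\nu,
$$
and \eqref{fullgrad} follows.

Extend $X$ smoothly to $\overline\cB$. Then
$$
\ip{N^Af'}{Xf}+\ip{N^Af}{Xf'}=\int_\cB ADu'\cdot D(Xu)+ADu\cdot D(Xu').
$$
The terms with second derivatives add up to $X(ADu\cdot Du')$. We integrate this by parts, with no boundary term since $X$ is tangent to $\Sigma$. If $A\le\Lambda I$, then $\|ADu\|_{L^2}\le C\|f\|_{1/2}$. By \eqref{fullgrad}, the whole expression is bounded by
$$
C\big(\|f\|_1\|f'\|_{1/2}+\|f\|_{1/2}\|f'\|_1\big).
$$
The same bound holds with $N^+$ in place of $N^A$. The sum of the two expressions is $\ip{(XG+GX^*)h}{h'}$, and $X^*+X$ has order $0$. Part (a) and Lemma \ref{gain} give (c).

(d) We may assume that $a_1=1$. Let $g$ be a smooth extension of $f$ to $\overline B$. The function $w=K^k(u-g)$ has zero trace, so \eqref{form} gives
$$
\int_BbZu\cdot L^kZu=\int_BbZu\cdot L^kZg .
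$$
By induction, $\|Zu\|_{(k)}\le C\|Zg\|_{(k)}$. By \eqref{embed}, each $C^m$ norm of $\partial u/\partial y_1$ is bounded by a Sobolev norm of $f$. The same then holds for $V(y)=\int_0^{y_1}D_1(u-g)(t,y')\,dt$. Since $u-g$ vanishes at both ends of each chord,
$$
(u-g)(y)=V(y)-\tfrac12\big(V(t,y')+V(-t,y')\big),\qquad t^2=1-|y'|^2 .
$$
Extend $V$ to $\bR^n$ and apply Whitney's observation to the last term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
Assume (i), and normalize $\|u\|_{L^2(\cD\setminus\cD_0)}=1$. Take $\chi\in C_c^\infty(\cD)$ equal to $1$ near $\overline{\cD_0}$, and set
\begin{equation}\label{cutoff}
U=\chi u,\qquad F=-\dv(aDU),\qquad H=\int_\cO\Gamma(\cdot,y)F(y)\,dy .
\end{equation}
The function $F$ is supported in a fixed compact subset of $\cD\setminus\overline{\cD_0}$, where $u$ is harmonic. So all derivatives of $F$ and $H$ are bounded.

The function $U-H$ is harmonic in $\cO\setminus\overline\cB$ and vanishes on $\partial\cO$. For $f=u|_\Sigma$, the transmission condition is thus $N^Af=\partial_\nu H-N^+(f-H)$, that is, $f=GNH$. By Proposition \ref{key}(a), $f$ is bounded in every $H^s$. Elliptic regularity outside $\cB$ and Proposition \ref{key}(d) give (ii). Clearly (ii) implies (iii).

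Suppose that (iii) holds and (i) fails. The second fundamental form is positive at a point farthest from the origin. By Hadamard's theorem it is not positive everywhere. Since $\Sigma$ is connected, the form vanishes on some unit tangent vector $v$. Let $\gamma$ be the geodesic with $\gamma'(0)=v$, so that $\gamma''(0)=0$.

Take $A=\eta\,v\otimes v+\eta^2I$, and let $u_\eta$ be the solution with given smooth data on $\partial\cD$. As $\eta\to0$, $u_\eta$ converges weakly in $H^1(\cD\setminus\overline\cB)$ to the cavity solution $u_0$. By (iii), $u_\eta$ is bounded in $C^2(\cB)$, and the equation gives $D_v^2u_\eta=O(\eta)$ there. Hence $|(u_\eta\circ\gamma)''(s)|\le C(\eta+|s|)$. In the limit, $(u_0\circ\gamma)''(0)=0$. This holds for all cavity solutions, which contradicts Lemma \ref{runge}.
\end{proof}

\section{Proof of Theorem \ref{two}}

Normalize $u$ and define $U,F,H$ as in \eqref{cutoff}. Let $f_j=u|_{\Sigma_j}$. If $U$ is replaced in each inclusion by the harmonic extension of $f_j$, the result is
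\begin{equation}\label{repr}
H+\cS_1\varphi_1+\cS_2\varphi_2,\qquad \varphi_j=(N_j^--N^{A_j})f_j .
\end{equation}
Take the trace on $\Sigma_j$ and apply $N_j$. For $\{i,j\}=\{1,2\}$ this gives
\begin{equation}\label{system}
f_j=G_jN_j(H+S_{ji}\varphi_i),\qquad \varphi_j=M_j(H+S_{ji}\varphi_i),
\end{equation}
where $M_j=N_jG_jN_j-N_j$ has order one. Put $W=S_{21}M_1S_{12}$ and $T=M_2W$, of orders $-1$ and $0$. Then
\begin{equation}\label{oneeq}
(1-T)\varphi_2=M_2(H+S_{21}M_1H),
\end{equation}
and the right-hand side is bounded in every $H^s$.

\smallskip
\textbf{Step 1: a commutator.} Let $P$ be the operator on $\Sigma_2$ adapted to $A_2$. We claim that $[P,T]$ has order $2-1/6$. For $X,Y$ as in Lemma \ref{gap},
$$
[X,W]=(XS_{21}-S_{21}Y)M_1S_{12}+S_{21}[Y,M_1]S_{12}+S_{21}M_1(YS_{12}-S_{12}X).
$$
Since $A_1\le\Lambda I$, Proposition \ref{key}(c) shows that $[Y,M_1]$ has order $2-1/6$. With Lemma \ref{gap}, we find that $[X,W]$ has order $-1/6$. The operator $P-1$ is minus a sum of squares of vector fields, so $[P,W]$ has order $1-1/6$. By Proposition \ref{key}(b), $[P,M_2]$ has order $3-1/6$. The claim follows.

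\smallskip
\textbf{Step 2: an energy estimate.} We show that for all smooth $\varphi$ on $\Sigma_2$,
\begin{equation}\label{base}
\|\varphi\|_{-1/2}\le C\|(1-T)\varphi\|_{-1/2}+C\|\varphi\|_{-1}.
\end{equation}
Let $V=\cS_1M_1S_{12}\varphi+\cS_2\varphi$ in the background, and extend it to $\cB_1$ as a solution of $\dv(A_1DV)=0$. By the definition of $M_1$, we have $\dv(aDV)=0$ in $\cO\setminus\overline{\cB_2}$. Its Cauchy data on $\Sigma_2$ are
$$
f=S_{22}\varphi+W\varphi,\qquad q=\partial_{\nu_2}V=N_2^-f-\varphi .
$$
Put $e=S_{22}(1-T)\varphi$ and $g=f-e$. The definition of $M_2$ gives $g=G_2(N_2^+f+q)$, that is,
$$
N^{A_2}g=q+N_2^+e .
$$
Pair this with $g$. With $\mathcal E=\int_{\cO\setminus\cB_2}aDV\cdot DV=-\ip{q}{f}$, we obtain
$$
\ip{N^{A_2}g}{g}+\mathcal E=\ip{N_2^+e}{g}-\ip{q}{e}.
$$

Both terms on the left are nonnegative, and \eqref{sign} makes them control the Cauchy data. Outside $\cB_2$ the field $aDV$ is divergence free and $a\le\Lambda I$, so $\|q\|_{-1/2}^2\le C\mathcal E$. If $A_2\ge\Lambda^{-1}I$, then $\|g\|_{1/2}^2\le C\ip{N^{A_2}g}{g}+C\|g\|_0^2$. If $A_1\ge\Lambda^{-1}I$, then $\|f\|_{1/2}^2\le C\mathcal E$. In either case Young's inequality gives
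$$
\|f\|_{1/2}+\|q\|_{-1/2}\le C\|e\|_{1/2}+C\|f\|_0 .
$$
Since $\varphi=N_2^-f-q$ and $\|f\|_0\le C\|\varphi\|_{-1}$, this proves \eqref{base}.

\smallskip
\textbf{Step 3: conclusion.} Apply \eqref{base} to $P^k\varphi_2$. By Step 1 and \eqref{oneeq},
$$
\|\varphi_2\|_{2k-1/2}\le C+C\|\varphi_2\|_{2k-2/3}.
$$
By interpolation, $\|\varphi_2\|_{2k-1/2}\le C+C\|\varphi_2\|_{-1}$.

To bound the last norm, note that $|f_2|\le C$ by the maximum principle. Also $\int_\cO aDU\cdot DU=\int_\cO FU\le C$. As in Step 2, the flux $N^{A_2}f_2$ is then bounded in $H^{-1/2}$. So $\|\varphi_2\|_{-1}\le C$ by \eqref{repr}.

Thus $\varphi_2$ is bounded in every $H^s$. By \eqref{system}, so are $\varphi_1$, $f_1$, and $f_2$. The estimate in $\cB_0$ follows from \eqref{repr}, and the estimates in the inclusions follow from Proposition \ref{key}(d). \qed

\section{Inscribed parallelograms}

For a strictly convex domain and a direction $v$, let $\iota_v$ be the map of the boundary that exchanges the two ends of each chord parallel to $v$. By Lemma \ref{triangle}, it is smoothly conjugate to a reflection of the sphere.

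In the plane, a vertex of an inscribed parallelogram with side directions $v,w$ is a fixed point of $(\iota_w\iota_v)^2$. We call the derivative of this map there the \emph{multiplier}. It is positive, and it is determined by the parallelogram up to taking the reciprocal.

\begin{lemma}\label{ellipse}
Let $\cK\subset\bR^2$ be strictly convex. If every inscribed parallelogram has multiplier one, then $\cK$ is an ellipse.
\end{lemma}

This is a form of \cite[Conjecture 7.1]{GKT}, whose centrally symmetric case is proved in \cite{Tab}; see also \cite{MRS}. We use it only as a tool, and include a proof.

\begin{proof}
\textbf{Step 1.} Let $\mathbf n=(\cos\theta,\sin\theta)$ and $\mathbf e=\mathbf n'$. Let $h(\theta)$ be the width of $\cK$ in the direction $\mathbf n$. The curve $x_0=h\mathbf n+h'\mathbf e$ is the boundary of $\cK-\cK$. Let $\ell_*(\theta)$ be the length of the longest chord parallel to $\mathbf e$. For $0<\ell<\ell_*$ there are two such chords of length $\ell$, and they span a parallelogram. Let $x(\theta,\ell)$ be the translation between them, with $x\cdot\mathbf n>0$.

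Use affine coordinates in which these chords are horizontal and $x$ is vertical, and write $\partial\cK$ as $x_1=\xi_\pm(x_2)$. The multiplier is the ratio of the values of $\xi_+'/\xi_-'$ at the two chords. The abscissa of the midpoint of a chord has $\ell$-derivative $\frac12(\xi_+'+\xi_-')/(\xi_+'-\xi_-')$. So multiplier one means that $\partial_\ell x$ is parallel to $x$. Therefore $x=r(\theta,\ell)x_0(\theta)$, where $r$ decreases from $1$ to $0$ as $\ell$ increases.

The area $g(x)$ of $\cK\cap(\cK+x)$ has gradient $-\ell\mathbf n$; compare \cite{AB}. In the coordinates $(r,\theta)$ this says $dg=-\ell h\,dr$. Thus $g$, and hence $\ell h$, is a function of $r$ alone. In other words,
\begin{equation}\label{homothetic}
r\ \text{ is a function of }\ell h\text{ alone},\qquad \ell_*h=c\ \text{ is constant}.
\end{equation}

\textbf{Step 2.} On a graph $Y=a_2X^2+a_3X^3+a_4X^4+\cdots$, the horizontal chord of length $\ell$ lies at height
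$$
\frac{a_2}{4}\ell^2+\frac1{16}\Big(a_4-\frac{5a_3^2}{4a_2}\Big)\ell^4+o(\ell^4).
$$
If $k(\theta)$ is the curvature as a function of the normal angle, then $a_2=k/2$, $a_3=\pm kk'/6$, and $a_4=(k^2k''+kk'^2+3k^3)/24$. With $k=q^3$, the height becomes
$$
\frac{q^3}{8}\ell^2+\frac{q^8(q''+q)}{128}\ell^4+o(\ell^4).
$$
Let $q_1=q(\theta)$ and $q_2=q(\theta+\pi)$. The heights of the two opposite caps add up to $h(1-r)$. By \eqref{homothetic}, both
$$
h^{-3}(q_1^3+q_2^3)\qquad\text{and}\qquad h^{-5}\sum_iq_i^8(q_i''+q_i)
$$
are constant. After scaling $\cK$, the first equals $2$. Write $q_i=hp_i$, with $p_1^3=1+y$ and $p_2^3=1-y$.

Let dots denote derivatives in $\tau$, where $d\tau=h^{-2}d\theta$. Since $h+h''=q_1^{-3}+q_2^{-3}$,
$$
U:=h^3(h+h'')=\frac{2}{1-y^2},\qquad q_i''+q_i=h^{-3}(\ddot p_i+Up_i).
$$
The second constant is therefore $\frac43y\ddot y-\frac49\dot y^2+4+16y^2/(1-y^2)$. Hence, for some constant $\beta$,
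\begin{equation}\label{ode}
3y\ddot y-\dot y^2+\frac{36y^2}{1-y^2}=-\beta .
\end{equation}
As $y(\theta+\pi)=-y(\theta)$, the function $y$ has zeros. At each of them $\dot y^2=\beta$.

\textbf{Step 3.} The curve $\xi=\mathbf e/h$ satisfies $\dot\xi=-x_0$, $\ddot\xi=-U\xi$, and $\det(\xi,\dot\xi)=1$. Now $\ell_*$ is the radial function of $\cK-\cK$ in the direction $\mathbf e$. By \eqref{homothetic}, $c\xi$ also traces the boundary of $\cK-\cK$. So $\dot\xi(\tau)=c\,\xi(\tau^*)$ for a smooth function $\tau^*(\tau)$.

Computing $\det(\dot\xi,\ddot\xi)$ gives $\dot\tau^*=U/c^2$. Differentiating the relation then gives $\dot\xi(\tau^*)=-c\,\xi(\tau)$, and differentiating once more gives
$$
U(\tau)U(\tau^*)=c^4 .
$$
Thus a minimum point $\tau$ of $U$ corresponds to a maximum point $\tau^*$. Differentiate the logarithm of this identity twice and use $(\dot\tau^*)^2=U(\tau)/U(\tau^*)$. We find that $\ddot U/U^2$ has opposite values at these two points.

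At the minimum, $y=0$ and $\ddot U/U^2=\beta$. Suppose that $y_0=\max|y|>0$. At the maximum, $\dot y=0$ and $\ddot U/U^2=y\ddot y$. So $y\ddot y=-\beta$ there, and \eqref{ode} yields
\begin{equation}\label{beta}
\beta=\frac{18y_0^2}{1-y_0^2}>0 .
\end{equation}

By \eqref{ode}, $\ddot y<0$ at every critical point with $y>0$. Hence there is an interval on which $y$ increases from $0$ to $y_0$. On it, \eqref{ode} says that
$$
\frac{d}{d\tau}\Big[(\dot y^2-\beta)y^{-2/3}\Big]=-\frac{24y^{1/3}\dot y}{1-y^2}.
$$
The bracket tends to zero as $y\to0$, because $\dot y^2-\beta=O(y)$. Therefore
$$
\beta=24y_0^{2/3}\int_0^{y_0}\frac{y^{1/3}\,dy}{1-y^2}<\frac{18y_0^2}{1-y_0^2},
$$
contrary to \eqref{beta}. So $y\equiv0$. Then $q_1=q_2$, so $\cK$ is centrally symmetric. Also $\ddot\xi=-2\xi$, so $\cK-\cK$ is an ellipse. Hence $\cK$ is an ellipse.
\end{proof}

\section{Elasticity}

Let $\cB$ be strictly convex, with boundary $\Sigma$, and let $v,w$ be independent unit vectors. We use a soft material with two families of stiff fibers:
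$$
\bC^1_\eta e:e=\eta^{-1}\big[(ev\cdot v)^2+(ew\cdot w)^2\big]+\eta|e|^2 .
$$
Let $u_\eta$ solve \eqref{lame} with smooth Dirichlet data $g$ on $\partial\cD$, and let $t_\eta$ be its traction on $\Sigma$.

\begin{proposition}\label{singular}
Suppose that a plane section of $\cB$ has an inscribed parallelogram with side directions $v,w$ and multiplier different from one. Then there is $\gamma_0>0$, given by \eqref{gamma} below, with the following property. For every $s>\gamma_0-1/2$ there is $g$ such that $\|t_\eta\|_s\to\infty$ as $\eta\to0$.
\end{proposition}

\begin{proof}
\textbf{Step 1: the limit problem.} Let $\cN$ be the traction-to-displacement map of $\cD\setminus\overline\cB$ on $\Sigma$, with zero displacement on $\partial\cD$. It is a symmetric classical pseudodifferential operator of order $-1$, and it is coercive on $H^{-1/2}$. If $f_0$ is the trace of the cavity solution with data $g$, then
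$$
u_\eta|_\Sigma=f_0-\cN t_\eta .
$$
Define a projection $\Pi$ on vector fields on $\Sigma$ by requiring that $\Pi f\in\operatorname{span}(v,w)$ and
$$
v\cdot\Pi f=\tfrac12v\cdot(f-f\circ\iota_v),\qquad w\cdot\Pi f=\tfrac12w\cdot(f-f\circ\iota_w).
$$
It is bounded on every $H^s$.

Comparison with an extension of $g$ that vanishes on $\cB$ shows that the energy of $u_\eta$ is bounded. By Korn's inequality, $u_\eta$ is bounded in $H^1(\cD\setminus\overline\cB)$. Moreover, $D_v(u_\eta\cdot v)$ and $D_w(u_\eta\cdot w)$ tend to zero in $L^2(\cB)$. Integrating along chords gives $\Pi(u_\eta|_\Sigma)\rightharpoonup0$.

Next let $f$ be smooth with $\Pi f=0$. By Lemma \ref{triangle} and Whitney's observation, $f$ has a smooth extension $u'$ to $\overline\cB$ with $D_v(u'\cdot v)=D_w(u'\cdot w)=0$. Hence
$$
\ip{t_\eta}{f}=\eta\int_\cB e(u_\eta):e(u')=O(\sqrt\eta).
$$
So, if $\liminf\|t_\eta\|_s<\infty$, a weak limit $t\in H^s$ satisfies
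\begin{equation}\label{limit}
\Pi^*t=t,\qquad \Pi\cN t=\Pi f_0 .
\end{equation}

We will construct a complex-valued distribution $t^*$ with
\begin{equation}\label{dual}
0\ne t^*\in H^{-1-s},\qquad \Pi^*t^*=t^*,\qquad \Pi\cN t^*=0 .
\end{equation}
This suffices. Indeed, \eqref{limit} and \eqref{dual} give, for the bilinear pairing,
$$
\ip{f_0}{t^*}=\ip{\cN t}{t^*}=\ip{t}{\Pi\cN t^*}=0,
$$
and by Lemma \ref{runge} this cannot hold for every $g$.

\smallskip
\textbf{Step 2: coordinates.} Write $x=x_1v+x_2w+z$ with $z\perp v,w$. The variable $z$ is absent if $n=2$. Let the given section be $z=z_0$. Since the multiplier is not one, the implicit function theorem gives a smooth family of inscribed parallelograms for $z$ near $z_0$. Let their vertices be $p_1(z),\ldots,p_4(z)$, with indices modulo $4$. Side $j$ joins $p_{j-1}$ to $p_j$. Its direction $v_j$ is $v$ for odd $j$ and $w$ for even $j$.

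Let $s_j$ be smooth in $z$, affine and nonconstant in $(x_1,x_2)$, and zero on side $j$. Near $p_j$, both $(s_j,z)$ and $(s_{j+1},z)$ are coordinates on $\Sigma$. We normalize so that, on $\Sigma$,
$$
s_{j+1}=s_j+O(s_j^2)\ \text{ near }p_j\ \ (j=1,2,3),\qquad s_4=\lambda(z)s_1+O(s_1^2)\ \text{ near }p_4 .
$$
Then $\lambda\ne1$ is the multiplier or its reciprocal.

In the section $z$, the chord $s_j=\varsigma$ has an end $p_j^+(\varsigma,z)$ near $p_j$ and an end $p_j^-(\varsigma,z)$ near $p_{j-1}$. Put
$$
(R^*f)_j(\varsigma,z)=v_j\cdot\big(f(p_j^+)-f(p_j^-)\big),
$$
and let $R$ be the transpose of $R^*$. Since $R^*\Pi=R^*$, we have $\Pi^*R=R$. We apply $R$ to distributions
$$
\alpha_j(\varsigma,z)=\chi(\varsigma)\int_1^\infty e^{i\varsigma\tau}a_j(z,\tau)\,d\tau,\qquad j=1,\ldots,4.
$$
Here $\chi$ is a cutoff near $0$, and the amplitude $a=(a_j)$ is supported near $z_0$. The distribution $\cN R\alpha$ is smooth away from the vertices $p_j(z)$, and $\iota_v,\iota_w$ permute these vertices. Hence $\Pi\cN R\alpha\in H^{1/2}$ as soon as $R^*\cN R\alpha\in H^{1/2}$ near $\varsigma=0$.

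We use the calculus of conormal distributions \cite[Section 18.2]{Hor} in the following form. A change of the coordinate $\varsigma$ tangent to the identity, multiplication by a smooth function, or a classical pseudodifferential operator of order $r$ transforms the amplitude by an asymptotic expansion. Its $k$-th term is $\tau^{r-k}$ times a differential operator in $\partial_z$ and $\tau\partial_\tau$, with coefficients smooth in $z$, applied to the amplitude. The leading term is multiplication by the principal symbol. In the first two cases $r=0$.

\smallskip
\textbf{Step 3: the leading term.} Let $\cN$ act on densities with respect to $ds_j\,dz$. Let $\tau^{-1}m_j(z)$ be its principal symbol at $p_j(z)$ and the covector $\tau\,ds_j$, $\tau>0$. The matrix $m_j$ is Hermitian and positive definite, and it does not change when $s_j$ is multiplied by a positive factor. The half-space solution of the Lam\'e system \cite[Chapter 2]{Joh} gives
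\begin{equation}\label{symbol}
m_j=\frac{c_j'}{\mu_0}\Big[I-\sigma(\nu\otimes\nu+\omega\otimes\omega)\pm i\,\frac{1-2\sigma}{2}(\nu\otimes\omega-\omega\otimes\nu)\Big].
\end{equation}
Here $\sigma=\lambda_0/(2\lambda_0+2\mu_0)<1/2$, $\omega$ is the direction of the tangential gradient of $s_j$, and $c_j'=|ds_j\wedge dz|/|ds_j|>0$, with norms taken on $\Sigma$.

The number $n_j=v_j\cdot m_jv_{j+1}$ is not zero. Indeed, its imaginary part is a nonzero multiple of $\omega\cdot\big((\nu\cdot v)w-(\nu\cdot w)v\big)$. The vector in parentheses is tangent to the section curve, and $s_j$ is a coordinate on that curve.

To leading order, the displacement $\cN R\alpha$ near $p_j$ has amplitude $\tau^{-1}b_j$ in the coordinate $s_j$, where
$$
b_j=m_j(a_jv_j-a_{j+1}v_{j+1}),\qquad a_5(\tau):=a_1(\lambda\tau).
$$
In the coordinate $s_1$ near $p_4$, the amplitude is $\tau^{-1}b_0$ with $b_0(\tau)=b_4(\tau/\lambda)$. So $(R^*\cN R\alpha)_j$ has leading amplitude $\tau^{-1}v_j\cdot(b_j-b_{j-1})$.

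For $a=c\,\tau^\gamma$ with $c=(c_1,\ldots,c_4)$, this equals $\tau^{\gamma-1}(\cM(\lambda^\gamma)c)_j$, where
$$
(\cM(\zeta)c)_j=d_jc_j-n_jc_{j+1}-\bar n_{j-1}c_{j-1},\qquad c_5=\zeta c_1,\quad c_0=\zeta^{-1}c_4,
$$
and $d_j=v_j\cdot(m_j+m_{j-1})v_j$. For $|\zeta|=1$ the matrix $\cM(\zeta)$ is positive definite, because its Hermitian form is the sum of the forms $m_j$ evaluated at $c_jv_j-c_{j+1}v_{j+1}$. Also
$$
\det\cM(\zeta)=d-\kappa\zeta-\bar\kappa\zeta^{-1},\qquad \kappa=n_1n_2n_3n_4\ne0,
$$
where $d$ is real and depends only on the $d_j$ and $|n_j|$. Hence $d>2|\kappa|$. The determinant therefore has two simple roots, of moduli $\varrho>1$ and $1/\varrho$, with $\varrho+1/\varrho=d/|\kappa|$.

Near $z_0$, choose a smooth function $\gamma(z)$ with $\operatorname{Re}\gamma>0$ such that $\lambda^\gamma$ is one of the roots. Then
\begin{equation}\label{gamma}
\gamma_0:=\operatorname{Re}\gamma(z_0)=\frac{\log\varrho(z_0)}{|\log\lambda(z_0)|}.
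\end{equation}
Since the root is simple, $\cM(\lambda^\gamma)$ has a smooth nonzero null vector. Multiply it by a cutoff near $z_0$ and call the result $c(z)$.

\smallskip
\textbf{Step 4: construction of $t^*$.} Let $\mathcal A_k$ be the space of finite sums of amplitudes $\tilde c(z)\tau^{\gamma(z)-k}(\log\tau)^l$, with $\tilde c$ smooth and supported in $\operatorname{supp}c$. By Step 2, $\tau$ times the amplitude of $R^*\cN R\alpha$, for $a\in\mathcal A_k$, has an expansion with terms in $\mathcal A_k,\mathcal A_{k+1},\ldots$. The leading map $\mathcal A_k\to\mathcal A_k$ is triangular in the powers of $\log\tau$, with diagonal blocks $\cM(\lambda^{\gamma-k})$. For $1\le k\le\gamma_0$ and $z$ near $z_0$ these blocks are invertible, because $|\operatorname{Re}\gamma-k|<\operatorname{Re}\gamma$.

Start with $c(z)\tau^{\gamma(z)}$, whose leading term vanishes. Add corrections in $\mathcal A_k$ for $1\le k\le\gamma_0$ to cancel the successive errors. If $\operatorname{supp}c$ is small, the remaining amplitude of $R^*\cN R\alpha$ is $O(\tau^{-1-\delta})$ for some $\delta>0$, together with its $z$-derivatives. Therefore $\Pi\cN R\alpha\in H^{1/2}$.

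Since $s>\gamma_0-1/2$, we also have $R\alpha\in H^{-1-s}$ if $\operatorname{supp}c$ is small. But $R\alpha\notin H^{-1/2}$, because its amplitude grows.

By coercivity and the Lax--Milgram lemma, $\Pi\cN$ is an isomorphism from $\Pi^*H^{-1/2}$ onto $\Pi H^{1/2}$. Choose $t'\in\Pi^*H^{-1/2}$ with $\Pi\cN t'=\Pi\cN R\alpha$. Then $t^*=R\alpha-t'$ satisfies \eqref{dual}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{elastic}]
Let $\cB$ be an ellipsoid, and take $\Phi$ affine. The operator $Zu=(\bC^1)^{1/2}e(u)$ is homogeneous of first order with constant coefficients in $y$. So $ZK=LZ$, and \eqref{form} holds with $b$ a fixed positive constant. The exterior Lam\'e operator $N^+$ is coercive and has a positive definite principal symbol, and $P$ is scalar. Hence the proof of Proposition \ref{key}(a) applies without change. The argument following \eqref{cutoff} then gives the estimates outside $\cB$.

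A convex body whose two-dimensional sections are all ellipses is an ellipsoid \cite[Section 16]{Bus}. So if $\cB$ is not an ellipsoid, Lemma \ref{ellipse} provides a parallelogram as in Proposition \ref{singular}. For suitable $g$, the solutions $u_\eta$ are bounded in $L^2(\cD\setminus\cD_0)$, while $\|t_\eta\|_s\to\infty$. The estimate fails for $m\ge\max\{s,0\}+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stress}]
Take $v=e_1$ and $w=e_2$. A strictly convex curve can pass through the vertices of a square with any prescribed tangent lines that meet the square only at those vertices. The multiplier is the product of the slopes at two opposite vertices divided by the product at the other two. It can therefore be made arbitrarily large.

Write the region bounded by such a curve as $\{\rho<1\}$, as in Section 2. Let $\cB=\{\rho(x_1,x_2)+|z|^2<1\}$, scaled and translated into $\cD_0$. At $z_0=0$, symmetry in $z$ shows that $\nu$ and $\omega$ span the $(x_1,x_2)$-plane and that $c_j'=1$. By \eqref{symbol},
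$$
d_j=\frac{2(1-\sigma)}{\mu_0},\qquad |n_j|=\frac{1-2\sigma}{2\mu_0}.
$$
So $\varrho(z_0)$ depends only on $\sigma$. By \eqref{gamma}, we can arrange that $\gamma_0<s+1/2$, and Proposition \ref{singular} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABTV} H. Ammari, E. Bonnetier, F. Triki, and M. Vogelius, \emph{Elliptic estimates in composite media with smooth inclusions: an integral equation approach}, Ann. Sci. \'Ec. Norm. Sup\'er. 48 (2015).

\bibitem{AKL} H. Ammari, H. Kang, and M. Lim, \emph{Gradient estimates for solutions to the conductivity problem}, Math. Ann. 332 (2005).

\bibitem{AB} G. Averkov and G. Bianchi, \emph{Confirmation of Matheron's conjecture on the covariogram of a planar convex body}, J. Eur. Math. Soc. 11 (2009).

\bibitem{BASL} I. Babu\v{s}ka, B. Andersson, P. Smith, and K. Levin, \emph{Damage analysis of fiber composites. I}, Comput. Methods Appl. Mech. Engrg. 172 (1999).

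\bibitem{BLY} E. Bao, Y. Y. Li, and B. Yin, \emph{Gradient estimates for the perfect conductivity problem}, Arch. Ration. Mech. Anal. 193 (2009).

\bibitem{BV} E. Bonnetier and M. Vogelius, \emph{An elliptic regularity result for a composite medium with ``touching'' fibers of circular cross-section}, SIAM J. Math. Anal. 31 (2000).

\bibitem{Bus} H. Busemann, \emph{The geometry of geodesics}, Academic Press, 1955.

\bibitem{CV} Y. Colin de Verdi\`ere and J. Vidal, \emph{The spectrum of the Poincar\'e operator in an ellipsoid}, arXiv:2305.01369.

\bibitem{DL} H. Dong and H. Li, \emph{Optimal estimates for the conductivity problem by Green's function method}, Arch. Ration. Mech. Anal. 231 (2019).

\bibitem{DLY} H. Dong, Y. Y. Li, and Z. Yang, \emph{Optimal gradient estimates of solutions to the insulated conductivity problem in dimension greater than two}, J. Eur. Math. Soc. 27 (2025).

\bibitem{DX} H. Dong and L. Xu, \emph{Higher regularity for solutions to equations arising from composite materials}, arXiv preprint, 2022.

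\bibitem{DY} H. Dong and Z. Yang, \emph{Optimal estimates for transmission problems including relative conductivities with different signs}, Adv. Math. 428 (2023).

\bibitem{DY2} H. Dong and Z. Yang, \emph{Recent developments on elliptic equations from composites}, arXiv:2604.03584.

\bibitem{Esh} J. D. Eshelby, \emph{Elastic inclusions and inhomogeneities}, Progress in Solid Mechanics II, North-Holland, 1961.

\bibitem{GKT} D. Genin, B. Khesin, and S. Tabachnikov, \emph{Geodesics on an ellipsoid in Minkowski space}, arXiv:0705.0188.

\bibitem{GL} Y. Gong and H. Li, \emph{Sharp higher derivative estimates for the three-dimensional conductivity problem}, arXiv:2612.36723.

\bibitem{Hor} L. H\"ormander, \emph{The analysis of linear partial differential operators III}, Springer, 1985.

\bibitem{JK} Y.-G. Ji and H. Kang, \emph{Spectrum of the Neumann--Poincar\'e operator and optimal estimates for transmission problems in the presence of two circular inclusions}, Int. Math. Res. Not. (2023).

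\bibitem{John} F. John, \emph{The Dirichlet problem for a hyperbolic equation}, Amer. J. Math. 63 (1941).

\bibitem{Joh} K. L. Johnson, \emph{Contact mechanics}, Cambridge University Press, 1985.

\bibitem{Kang} H. Kang, \emph{Quantitative analysis of field concentration in presence of closely located inclusions of high contrast}, Proceedings of the ICM 2022.

\bibitem{LN} Y. Y. Li and L. Nirenberg, \emph{Estimates for elliptic systems from composite material}, Comm. Pure Appl. Math. 56 (2003).

\bibitem{LV} Y. Y. Li and M. Vogelius, \emph{Gradient estimates for solutions to divergence form elliptic equations with discontinuous coefficients}, Arch. Ration. Mech. Anal. 153 (2000).

\bibitem{ML} L. Maas and F.-P. Lam, \emph{Geometric focusing of internal waves}, J. Fluid Mech. 300 (1995).

\bibitem{MRS} M. Meyer, S. Reisner, and M. Schmuckenschl\"ager, \emph{The volume of the intersection of a convex body with its translates}, Mathematika 40 (1993).

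\bibitem{Tab} S. Tabachnikov, \emph{Remarks on rigidity properties of conics}, arXiv:2110.08909.

\bibitem{Tay} M. Taylor, \emph{Partial differential equations II}, Springer, 1996.

\bibitem{Whi} H. Whitney, \emph{Differentiable even functions}, Duke Math. J. 10 (1943).

\end{thebibliography}

\end{document}
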